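\documentclass[a4paper,12pt]{article}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tabularx,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\tin}{\tau_{\mathrm{in}}}
\newcommand{\tout}{\tau_{\mathrm{out}}}
\newcommand{\tend}{\tau_{\mathrm{end}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rot}{Rot}
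\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{Sharp noise thresholds for canards and Arnold tongues in slowly forced M\"obius systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study M\"obius systems on the two-torus with two folds, slow forcing frequency $\omega$, and noise of intensity $D$ that acts at all times. We prove that the dominant effect of noise over one period is a Gaussian phase shift of variance $\chi(D/\omega)\log(1/\omega)$, where $\chi$ is an explicit constant of the folds. This gives the exact noise threshold for a canard segment and the limit law of its departure time, without any assumption on the entrance error. For balanced canards, the departure times are governed by the Riccati recursion of the Anderson model. In the whole range $D=o(\omega)$, the rotation number is asymptotic to a sum of integrated densities of states of that model, and the Arnold tongues melt at $D\asymp\omega/\log(1/\omega)$. We also find the sharp exponents for the lifetimes of phase-locking and of canard cycles.
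\end{abstract}

\tableofcontents

\section{Introduction}

A slowly forced phase oscillator can alternate between two kinds of motion. During one part of the period it has no frozen equilibria and rotates quickly. During the other part it has an attracting and a repelling slow branch. The number of turns per period is locked to an integer inside the Arnold tongues. It changes across exponentially narrow parameter layers, where trajectories follow the repelling branch and form canards. Noise blurs both structures. Here we determine the intensity at which each of them is lost, together with the law of the transition.

Canards were discovered in the van der Pol oscillator~\cite{benoit}. On the torus they were studied by Guckenheimer and Ilyashenko~\cite{gi} and by Schurov~\cite{schurov}. For M\"obius systems, which include the overdamped Josephson junction (RSJ model) and the forced $\theta$-neuron, the return map is the projective monodromy of a Hill equation. Tongues correspond to spectral gaps, and the Wentzel-Kramers-Brillouin (WKB) method locates the narrow bands and canard windows between them~\cite{gandhi,agg,duck}.

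On the stochastic side, Berglund and Gentz developed sample-path estimates for slow-fast systems~\cite{bg}. Sowers analyzed the random selection of canards~\cite{sowers}, and Berglund, Gentz and Kuehn treated early jumps near folded nodes~\cite{bgk}. For an unstable equilibrium or periodic orbit, the centered exit time is known to be the logarithm of a Gaussian variable~\cite{day,bakhtin,berglund}.

The closest work is that of Alexandrov~\cite{fate}. Its persistence theorem bounds the probability of leaving a tube around a repelling segment, provided that the trajectory enters with an exponentially small error. This condition is only sufficient. When noise also acts before the entrance, the bound contains an entrance-failure probability that is not estimated, since it depends on the preceding folds and rotations. The criterion for many periods is conditional in the same way, and the rounding of tongues is analyzed at fixed $\omega$. That paper also asks when departure times retain a trace of the exponentially small WKB data.

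We settle these questions for M\"obius systems with two folds. Let $\K(\tau)$ be the repulsion accumulated from the fold up to the slow time $\tau$, and put
\[
\sigma^2=\chi\,\frac{D}{\omega}\log\frac1\omega,
\]
with $\chi$ given in~\eqref{eq:chi}. Theorem~\ref{thm:canard} shows that a canard followed up to $\tau$ is destroyed at $\sigma\asymp e^{-\K(\tau)/\omega}$, and it gives the limiting survival probability and the joint law of the departure times. Theorem~\ref{thm:rho} gives one formula for the rotation number, valid from the noiseless limit up to complete melting, which occurs at $\sigma\asymp1$. Thus $D\ll\omega$ is not enough to preserve the tongues. Theorem~\ref{thm:life} gives matching upper and lower bounds for the number of periods over which locking and canards persist. Our statements are asymptotic and use the M\"obius structure, whereas the one-sided bound of~\cite{fate} is non-asymptotic and allows a general drift.

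Two ingredients come from spectral theory. The averaging of a random Pr\"ufer phase is standard for decaying random potentials~\cite{kls}, and our logarithm has the same origin as the logarithmic number variance at the soft edge of random matrices~\cite{soshnikov,rrv}. The reduction of narrow bands to a lattice operator~\cite{harrell} and the counting of states by a Riccati recursion~\cite{schmidt} are also classical. The paper is arranged as follows.

\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}p{0.40\linewidth}>{\raggedright\arraybackslash}X@{}}
\toprule
Section & Question & Focus\\
\midrule
\ref{sec:model} & Which systems are covered? & Assumptions, examples, actions\\
\ref{sec:wkb} & What is the noiseless return map? & A stretch followed by a rotation\\
\ref{sec:noise} & Where does noise matter most? & Logarithmic variance at the folds\\
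\ref{sec:canards} & When does a canard survive? & Threshold and departure times\\
\ref{sec:tongues} & When do tongues melt? & Rotation number and lifetimes\\
\bottomrule
\end{tabularx}
\end{table}

\section{M\"obius systems with two folds}\label{sec:model}

We first fix the class of systems and then pass to the linear equation on which all our estimates are based.

\subsection{Model and assumptions}

In slow time $\tau$, we consider the Stratonovich equation of~\cite{fate},
\begin{equation}\label{eq:sde}
d\phi=\frac{f(\phi,\tau)}{\omega}\,d\tau+\sqrt{2\eps}\sum_i h_i(\phi)\circ dW^i_\tau,\qquad \eps=\frac D\omega>0,
\end{equation}
\[
f=q_0(\tau)(1+\cos\phi)+q_1(\tau)\sin\phi+q_2(\tau)(1-\cos\phi).
\]
The $q_j$ are smooth and $2\pi$-periodic. The $W^i$ are finitely many independent Brownian motions, and each $h_i$ is a linear combination of $1$, $\cos\phi$, $\sin\phi$. We write $a=\sum_ih_i^2$, $\Delta=q_1^2-4q_0q_2$ and $L=\log(1/\omega)$. Our assumptions are the following.
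\begin{itemize}
\item[(H1)] We have $q_2>0$, and $\Delta$ has exactly two zeros per period, both simple. They correspond to the two folds, where $f=\partial_\phi f=0$.
\item[(H2)] The noise does not vanish at both folds, that is,
\begin{equation}\label{eq:chi}
\boxed{\chi=\frac14\sum_{\text{folds}}\frac{a\,|\partial_\phi^2f|}{|\partial_\tau f|}>0.}
\end{equation}
\end{itemize}
Control parameters may vary with $\omega$ inside a compact set on which (H1) and (H2) hold, and in limit statements we assume that they converge. The constants $C,c>0$ do not depend on $\omega$, $D$ or these parameters. The symbols $O_\PP$ and $o_\PP$ denote boundedness and smallness in probability. Two standard examples, with $A>0$, are
\begin{center}\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{cccc}
\toprule
model & $f(\phi,\tau)$ & range & $\chi$\\
\midrule
$\theta$-neuron & $1-\cos\phi+(1+\cos\phi)(B+A\cos\tau)$ & $|B|<A$ & $\frac{a(0)}{4\sqrt{A^2-B^2}}$\\
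RSJ & $-\cos\phi+B+A\cos\tau$ & $|B-A|<1<B+A$ & $\frac{a(0)}{2\sqrt{A^2-(1-B)^2}}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Schr\"odinger form and actions}

Put $\Phi=\tan(\phi/2)$, $k=q_1+\omega q_2'/q_2$ and $p=q_2\Phi+k/2$. The chain rule gives
\begin{equation}\label{eq:riccati}
dp=\frac{p^2-U}{\omega}\,d\tau+\sqrt{2\eps}\sum_iQ_i(p,\tau)\circ dW^i,\qquad U=\frac{k^2}{4}-q_0q_2-\frac{\omega k'}{2}.
\end{equation}
Here $Q_i=(\partial_\phi p)\,h_i$ is a quadratic polynomial in $p$ with smooth coefficients. Therefore $p=v_1/v_2$, where
\begin{equation}\label{eq:linear}
dv=\frac1\omega\begin{pmatrix}0&-U\\-1&0\end{pmatrix}v\,d\tau+\sqrt{2\eps}\sum_iN_i(\tau)v\circ dW^i,
\end{equation}
and $N_i$ is the traceless matrix with $\det(N_iv,v)=v_2^2\,Q_i(v_1/v_2,\tau)$. Without noise, $v=(-\omega\psi',\psi)$ and $\omega^2\psi''=U\psi$. We identify $\psi$ with this vector.

Since $U=\Delta/4+O(\omega)$, the potential has consecutive simple zeros $\tau_1<\tau_2<\tau_3=\tau_1+2\pi$. We choose them so that $U<0$ inside the \emph{well} $[\tau_1,\tau_2]$ and $U>0$ inside the \emph{barrier} $[\tau_2,\tau_3]$. The two actions and the effective noise are
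\begin{equation}\label{eq:scales}
S=\int_{\tau_1}^{\tau_2}\sqrt{-U}\,d\tau,\qquad \K(\tau)=2\int_{\tau_2}^{\tau}\sqrt{U}\,du,\qquad \boxed{\sigma^2=\chi\,\eps L.}
\end{equation}

Let us express $\chi$ in the variable $p$. At $\omega=0$ we have $p^2-U=(\partial_\phi p)f$. Differentiating at a fold, where $p=0$, gives $\partial_\phi p=\partial_\phi^2f/2$ and $U'=-(\partial_\phi p)\,\partial_\tau f$. Hence
\begin{equation}\label{eq:chiQ}
\sum_{j=1,2}\sum_i\frac{Q_i(0,\tau_j)^2}{|U'(\tau_j)|}=2\chi+O(\omega).
\end{equation}

We will often use the regularized momentum $m=\max(|U|^{1/2},\omega^{1/3})$ and the fast clock $J(\tau)=\omega^{-1}\int_{\tau_2}^\tau m\,du$. On the barrier, $J=\K/(2\omega)+O(1)$. Because the zeros of $U$ are simple, the integrals over a period satisfy
\begin{equation}\label{eq:integrals}
\int m^{-1}\le C,\qquad\int m^{-2}\le CL,\qquad\omega\int m^{-5}\le C,\qquad\omega^2\int m^{-8}\le C.
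\end{equation}

\section{WKB method gives the return map}\label{sec:wkb}

In this section there is no noise. We construct an angle in which the return map is exactly a stretch followed by a rotation.

\subsection{Airy solutions}

We use Olver's theorem on a simple turning point~\cite[Ch.~11, Theorem~3.1]{olver}. Take a compact interval in which $\tau_j$ is the only zero of $U$, and define $\varsigma$ by $\varsigma\,\varsigma'^2=U$, $\varsigma(\tau_j)=0$. Then there are exact solutions
\[
\sA_j=\sqrt\pi\,\omega^{-1/6}(\varsigma/U)^{1/4}\bigl[\Ai(\omega^{-2/3}\varsigma)+\text{error}\bigr],
\]
and $\sB_j$, defined likewise with $\Bi$. The errors and their derivatives are $O(\omega)$ relative to the envelopes of the corresponding Airy functions and their derivatives. The bounds are uniform, since $U/(\tau-\tau_j)$ is uniformly smooth and bounded away from zero. We take the intervals large enough to overlap and to cover the compact subsets of the barrier used below, and we set $\sA_3=\sA_1(\cdot-2\pi)$, $\sB_3=\sB_1(\cdot-2\pi)$.

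With $s_j=\omega^{-1}\bigl|\int_{\tau_j}^\tau\sqrt{|U|}\,du\bigr|$, the Airy asymptotics give, for $|U|\ge\omega^{2/3}$,
\begin{equation}\label{eq:airy}
\begin{aligned}
\sA_j&\simeq\tfrac12U^{-1/4}e^{-s_j},&\sB_j&\simeq U^{-1/4}e^{s_j}&&\text{in the barrier},\\
\sA_j&\simeq|U|^{-1/4}\sin(s_j+\tfrac\pi4),\quad&\sB_j&\simeq|U|^{-1/4}\cos(s_j+\tfrac\pi4)\quad&&\text{in the well}.
\end{aligned}
\end{equation}
The errors are $O(\omega m^{-3})$ relative to the amplitudes, and the derivatives obey the differentiated formulas. For $|U|\le\omega^{2/3}$ we have $\psi=O(m^{-1/2})$ and $\omega\psi'=O(m^{1/2})$ for both solutions.

\subsection{Normal form of the monodromy}

Let $T_\lambda$ be the increasing homeomorphism of $\mathbb R$ that fixes $\frac\pi2\ZZ$ pointwise and satisfies $\tan T_\lambda(\xi)=\lambda^2\tan\xi$.

\begin{proposition}[Stretch and rotation]\label{prop:frame}
For small $\omega$ there are numbers
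\begin{equation}\label{eq:thetalambda}
\theta=\frac S\omega+O(\omega),\qquad\lambda=2e^{\K(\tau_3)/(2\omega)}\,[1+O(\omega)],
\end{equation}
and noiseless solutions $d,g$ with $\det(g,d)=1$, such that $e_\xi=d\cos\xi+g\sin\xi$ has the following properties.
\begin{itemize}
\item[(i)] $d(\tau+2\pi)=\lambda^{-1}e_\theta(\tau)$ and $g(\tau+2\pi)=\lambda e_{\theta+\pi/2}(\tau)$. Lift the angle $\xi$ so that $\xi=0$ corresponds to $\phi\in(-\pi,\pi)$ on the barrier. Then the lifted return map is $\xi\mapsto T_\lambda(\xi)+\theta$.
\item[(ii)] In the well, the components of $e_\xi$ are $O(m^{1/2})$ and $O(m^{-1/2})$. For $|U|\ge\omega^{2/3}$, the second one equals $m^{-1/2}[\cos(\xi+\frac\pi4-s_2)+O(\omega m^{-3})]$.
\item[(iii)] In the barrier, $|d|^2\le Cm^{-1}e^{-2J}$ and $|g|^2\le Cm^{-1}e^{2J}$. On compact subsets of its interior,
\[
d=\tfrac12e^{-s_2}\bigl[(U^{1/4},U^{-1/4})+O(\omega)\bigr],\qquad g=e^{s_2}\bigl[(U^{1/4},-U^{-1/4})+O(\omega)\bigr].
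\]
\item[(iv)] If $|\xi-\theta-\frac\pi2|\le\frac\pi{12}$, then $e_\xi(\tau_1)$ has $p=O(\omega^{1/3})$.
\end{itemize}
\end{proposition}

\begin{proof}
By~\eqref{eq:airy}, in the well we have
\begin{equation}\label{eq:wellmatch}
\begin{aligned}
\sB_1\cos\xi-\sA_1\sin\xi&\simeq|U|^{-1/4}\cos(\xi+\tfrac\pi4+s_1),\\
\sA_2\cos\xi-\sB_2\sin\xi&\simeq|U|^{-1/4}\cos(\xi+\tfrac\pi4-s_2).
\end{aligned}
\end{equation}
Since $s_1+s_2=S/\omega$, matching in the middle of the well gives
\[
(\sB_1,-\sA_1)=(\sA_2,-\sB_2)\,[\Rot(S/\omega)+O(\omega)].
\]
Put $\lambda_0=2e^{\K(\tau_3)/(2\omega)}$ and $\Lambda=\diag(\lambda_0^{-1/2},\lambda_0^{1/2})$. At the \emph{balance point} of the barrier, where $s_2=s_3$, the frames $(\sA_2,-\sB_2)\Lambda^{-1}$ and $(\sB_3,-\sA_3)\Lambda$ are bounded, have bounded inverses, and differ by $O(\omega)$. Consequently
\[
(\sA_2,-\sB_2)=(\sB_3,-\sA_3)\,\Lambda\,[I+O(\omega)]\,\Lambda.
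\]
Multiply $(\sA_2,-\sB_2)$ by a scalar $1+O(\omega)$ to obtain a frame $F$ with $|\det F|=1$. The two matchings show that $F(\tau+2\pi)=F(\tau)M$, where
\[
M=\lambda_0\bigl[\Rot(S/\omega)\diag(0,1)+O(\omega)\bigr],\qquad\det M=1.
\]
The singular value decomposition of $M$ is thus $\Rot(\theta_1)\diag(\lambda^{-1},\lambda)\Rot(\theta_2)$, with $\theta_1=S/\omega+O(\omega)$, $\theta_2=O(\omega)$ and $\lambda=\lambda_0[1+O(\omega)]$. We set $(d,g)=F\Rot(-\theta_2)$ and $\theta=\theta_1+\theta_2$. This gives the identities in (i), and (ii) follows from~\eqref{eq:wellmatch}.

The coefficients of $g$ in the basis $(\sA_2,\sB_2)$ are $(0,-1)+O(\omega)$. Those of $\lambda d$ in the basis $(\sA_3,\sB_3)$ are $(0,1)+O(\omega)$. Expanding again at the balance point, we also get $g=O(\lambda)\sA_3+O(1)\sB_3$ and $d=O(1)\sA_2+O(\lambda^{-1})\sB_2$. These four expansions give (iii).

For (iv), write $\xi=\theta+\xi'$. Since $\Bi(0)=\sqrt3\Ai(0)$, the second component of $e_\xi(\tau_1)$ is a constant of order $\omega^{-1/6}$ times $\cos(\xi'+\pi/6)+O(\omega)$. This factor is bounded away from zero, while the first component is $O(\omega^{1/6})$.

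It remains to check the lift in (i). The second component of $d$ is positive at $\tau_2$ and $\tau_3$. It has no zero between them, because $U>0$ there. In the well, $\phi$ crosses $\pi$ modulo $2\pi$ when the argument of the cosine in~\eqref{eq:wellmatch} crosses $\pi/2$ modulo $\pi$. Near the folds this argument is continued by the phase of the Airy functions. It equals $\pi/6$ for $\sB_1$ at $\tau_1$ and $\pi/3$ for $\sA_2$ at $\tau_2$. Both values lie in $(-\pi/2,\pi/2)$, so no extra turn appears.
\end{proof}

One turn of $\phi$ corresponds to an increase of $\xi$ by $\pi$. In the barrier, $d$ follows the repelling branch and $g$ follows the attracting one. We define an integer $\ell$ and the \emph{detuning} $\mu$ by
\begin{equation}\label{eq:mu}
\theta+\frac\pi2=\pi\ell+\mu,\qquad-\frac\pi2<\mu\le\frac\pi2.
\end{equation}
The trace of the monodromy is $(-1)^\ell(\lambda+\lambda^{-1})\sin\mu$. Thus $\mu=0$ is the center of the band between the tongues $\ell-1$ and $\ell$, and the band edges are at $\lambda\mu=\pm2+o(1)$.

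\section{Folds set the effective noise}\label{sec:noise}

We now switch on the noise and write the solution of~\eqref{eq:linear} as a multiple of $e_{\xi_\tau}(\tau)$. The angle $\xi_\tau$ would be constant without noise. Since $\det(\partial_\xi e_\xi,e_\xi)=1$, it satisfies
\begin{equation}\label{eq:xi}
d\xi=\sqrt{2\eps}\sum_iH_i(\xi,\tau)\circ dW^i,\qquad H_i=\det(N_ie_\xi,e_\xi).
\end{equation}
Throughout, $\omega$ and $\eps$ are smaller than a fixed constant.

\subsection{Phase diffusion in the well}

\begin{proposition}[Logarithmic variance]\label{prop:well}
On an enlarged probability space,
\[
\xi_{\tau_2}=\xi_{\tau_1}+\sigma Z+R,
\]
where $Z$ is standard normal and independent of the history up to $\tau_1$. Conditionally on this history,
\begin{equation}\label{eq:R}
\EE R^2\le C\eps,\qquad\PP\{|R|>u\}\le Ce^{-cu^2/\eps}\quad(0\le u\le1).
\end{equation}
\end{proposition}

\begin{proof}
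Let $\Sigma=\sum_iH_i^2$. In It\^o form, $d\xi=dM+\frac\eps2\,\partial_\xi\Sigma\,d\tau$, where $M$ is a martingale with $d\langle M\rangle=2\eps\Sigma\,d\tau$. By Proposition~\ref{prop:frame}(ii), $\Sigma$ and $\partial_\xi\Sigma$ are $O(m^{-2})$. The two layers $|U|\le\omega^{2/3}$ therefore contribute $O(1)$ to their integrals. On the remaining interval $I$, the same proposition gives
\begin{equation}\label{eq:Sigma}
\Sigma=\nu(\tau)\cos^4\vartheta+O(m^{-1}+\omega m^{-5}),\qquad\nu=\frac{\sum_iQ_i(0,\tau)^2}{m^2},\qquad\vartheta=\xi+\frac\pi4-s_2.
\end{equation}
The error is a trigonometric polynomial of bounded degree in $\xi$, so its $\xi$-derivative obeys the same bound. By~\eqref{eq:integrals}, both have bounded integrals. Moreover, \eqref{eq:chiQ} gives
\begin{equation}\label{eq:nu}
\int_I\nu\,d\tau=\frac23L\cdot2\chi+O(1).
\end{equation}

Next we remove the oscillating terms. Let $P$ be a fixed trigonometric polynomial with zero mean, let $\widetilde P$ be its periodic primitive, and put $b=\omega\nu/m$. Then $|b|\le C\omega m^{-3}\le C$ and $|b'|\le C\omega m^{-5}$. Along the trajectory, $d\vartheta=(m/\omega)\,d\tau+d\xi$, so It\^o's formula gives
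\[
\nu P(\vartheta)\,d\tau=d\bigl[b\widetilde P(\vartheta)\bigr]-b'\widetilde P(\vartheta)\,d\tau-bP(\vartheta)\,d\xi-\tfrac12bP'(\vartheta)\,d\langle\xi\rangle.
\]
By~\eqref{eq:integrals}, all terms of finite variation on the right have deterministically bounded integrals. The martingale term has quadratic variation at most $C\eps\omega^2\int m^{-8}\le C\eps$.

We apply this to $P=\cos^4-\frac38$ and to $P=(\cos^4)'$. Since $2\eps\cdot\frac38\cdot\frac43\chi L=\sigma^2$, we obtain
\begin{equation}\label{eq:averaged}
\langle M\rangle_{\tau_2}=\sigma^2+\eps\,[O(1)+M_1],\qquad\xi_{\tau_2}-\xi_{\tau_1}=M_{\tau_2}+\eps\,[O(1)+M_2].
\end{equation}
Here the $O(1)$ terms are deterministically bounded, and $M_1,M_2$ are terminal values of martingales with quadratic variation at most $C\eps$.

By the Dambis--Dubins--Schwarz theorem~\cite[Ch.~V]{ry}, $M_\tau=\mathcal B(\langle M\rangle_\tau)$, where $\mathcal B$ is a Brownian motion independent of the history up to $\tau_1$ and $\langle M\rangle_{\tau_2}$ is a stopping time for it. Define $\sigma Z=\mathcal B(\sigma^2)$. Then
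\[
\EE(M_{\tau_2}-\sigma Z)^2=\EE\,|\langle M\rangle_{\tau_2}-\sigma^2|\le C\eps,
\]
which gives the first bound in~\eqref{eq:R}. By the exponential martingale inequality, $|M_1|,|M_2|\le1$ outside an event of probability $Ce^{-c/\eps}$. In that case
\[
|R|\le C\eps+\sup_{|t-\sigma^2|\le C\eps}|\mathcal B(t)-\mathcal B(\sigma^2)|,
\]
and the second bound follows from the reflection principle.
\end{proof}

\subsection{Noise in the barrier}

In the barrier we use the coordinate $z_\tau=\tan\xi_\tau$. The M\"obius structure allows us to treat all initial phases at once, including those that leave the repelling branch.

\begin{proposition}[Factorization of the barrier flow]\label{prop:barrier}
There are an event $\mathcal G$ and continuous processes $\alpha,\beta,\eta$, vanishing at $\tau_2$ and depending only on the noise in the barrier, such that on $\mathcal G$
\begin{equation}\label{eq:factor}
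\boxed{\frac1{z_\tau}=\beta_\tau+\frac{e^{-2\eta_\tau}}{z_{\tau_2}+\alpha_\tau}}\qquad(\tau_2\le\tau\le\tau_3)
\end{equation}
for every initial phase. Put $\bar\alpha=\sup|\alpha|$, $\bar\beta=\sup e^{-2J}|\beta|$ and $\bar\eta=\sup|\eta|$. Then $\PP(\mathcal G^c)\le Ce^{-c/\eps}$, and
\begin{align}
\PP\{\mathcal G,\ \bar\alpha+\bar\beta>u\}&\le Ce^{-cu^2/\eps}&&(0\le u\le1),\label{eq:ab}\\
\PP\{\mathcal G,\ \bar\eta>C\sigma^2+u\}&\le2e^{-cu^2/\sigma^2}&&(u\ge0).\label{eq:eta}
\end{align}
Moreover, $\EE(\xi_{\tau_3}-\xi_{\tau_2})^2\le C$ for every initial phase.
\end{proposition}

\begin{proof}
In the moving basis $(g,d)$, the propagator $V$ of~\eqref{eq:linear} solves
\[
dV=\sqrt{2\eps}\sum_i\begin{pmatrix}P_i^0&P_i^+\\P_i^-&-P_i^0\end{pmatrix}V\circ dW^i,\qquad V_{\tau_2}=I,
\]
where $P_i^0=\det(N_ig,d)$, $P_i^+=\det(N_id,d)$ and $P_i^-=\det(g,N_ig)$. Proposition~\ref{prop:frame}(iii) gives $|P_i^0|\le C/m$ and $|P_i^\pm|\le Ce^{\mp2J}/m$. As long as $V_{11}>0$, we can write
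\[
V=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}\begin{pmatrix}e^\eta&0\\0&e^{-\eta}\end{pmatrix}\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},
\]
which is~\eqref{eq:factor}. Differentiating $\beta=V_{21}/V_{11}$, $\eta=\log V_{11}$ and $\alpha=V_{12}/V_{11}$, we find
\begin{align*}
d\beta&=\sqrt{2\eps}\textstyle\sum_i(P_i^--2P_i^0\beta-P_i^+\beta^2)\circ dW^i,\\
d\eta&=\sqrt{2\eps}\textstyle\sum_i(P_i^0+P_i^+\beta)\circ dW^i,\\
d\alpha&=\sqrt{2\eps}\textstyle\sum_iP_i^+e^{-2\eta}\circ dW^i.
\end{align*}
Put $\hat\beta=e^{-2J}\beta$. We stop when $|\hat\beta|=1$ or $|\eta|=1+J/2$, and let $\mathcal G$ be the event that no stopping occurs. Before stopping, $V_{11}$ cannot vanish. Let $\mathfrak e=\omega m^{-3}\le1$. Then $m^{-2}d\tau=\mathfrak e\,dJ$, and~\eqref{eq:integrals} gives $\int\mathfrak e\,dJ\le CL$ and $\int\mathfrak e^2\,dJ\le C$.

\emph{The process $\beta$.} Per unit of $J$, the It\^o drift of $\hat\beta$ is $-2\hat\beta+O(\eps\mathfrak e)$ and its quadratic variation is $O(\eps\mathfrak e)$. Let $Y=c_1\hat\beta^2/\eps$. The drift of $\cosh Y$ is at most
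\[
-4Y\sinh Y+Cc_1\mathfrak e\,(\sinh Y+Y\cosh Y).
\]
We use $\sinh Y\le Y\cosh Y\le Y+Y\sinh Y$ and choose $c_1$ with $2Cc_1\le1$. The drift is then at most $-3Y^2+\mathfrak eY\le\mathfrak e^2$. Optional stopping shows that $|\hat\beta|$ reaches a level $u\le1$ with probability at most $C/\cosh(c_1u^2/\eps)$.

\emph{The process $\eta$.} Its accumulated drift and its quadratic variation are both at most $C\eps\min(J,L)$. The bound $C\eps L\le C\sigma^2$ gives~\eqref{eq:eta}. For small $\eps$ the accumulated drift is at most $J/4$. Every continuous martingale with $M_0=0$ satisfies
\[
\PP\{|M|\ge1+t\langle M\rangle\text{ at some time}\}\le2e^{-2t}.
\]
Taking $t=1/(4C\eps)$, we see that $|\eta|$ reaches $1+J/2$ with probability at most $2e^{-c/\eps}$.

\emph{The process $\alpha$.} Before stopping, $|P_i^+|e^{-2\eta}\le Ce^{-J}/m$. Its accumulated drift and quadratic variation are therefore at most $C\eps\int e^{-J}dJ\le C\eps$. This proves~\eqref{eq:ab} and the bound on $\PP(\mathcal G^c)$.

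Finally, suppose that $\xi$ lies in $\frac\pi2+\pi\ZZ$ at a stopping time. From then on, $e^{-2J}/z$ solves the equation for $\hat\beta$ with zero initial value. To reach another point of this lattice it must reach the level $\pm1$. The estimate for $\cosh Y$ does not use the stopping rule for $\eta$, so this has conditional probability at most $1/2$ for small $\eps$. The number of such passages thus has a geometric tail, which gives the last claim.
\end{proof}

\subsection{One-period recursion}

Let $\xi_n$ be the lifted angle at time $\tau_2+2\pi n$, measured in the frame shifted by $n$ periods. Let $\xi_n'$ be the image under $T_\lambda$ of the angle at time $\tau_3+2\pi n$ in the same frame. Propositions~\ref{prop:frame}(i) and~\ref{prop:well} give
\begin{equation}\label{eq:rec0}
\xi_{n+1}=\xi_n'+\theta+\sigma Z_n+R_n,
\end{equation}
where $Z_n$ is standard normal and independent of $\xi_n'$ and of all earlier variables.

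Denote by $\mathcal G_n$ the event of Proposition~\ref{prop:barrier} in the $n$-th barrier, and by $\alpha_n,\beta_n,\eta_n$ the values at its end. On $\mathcal G_n$, the initial direction that is sent to $z_\tau=0$ is $z=-\alpha_\tau$, and it moves continuously from $0$. This fixes the lift in~\eqref{eq:factor}, so that $\xi_n'=\pi j_n+\frac\pi2-\zeta_n$ with
\begin{equation}\label{eq:zeta}
j_n=\left\lfloor\frac{\xi_n+\arctan\alpha_n}{\pi}\right\rfloor,\qquad\zeta_n=\arctan\left[\frac{\beta_n}{\lambda^2}+\frac{e^{-2\eta_n}}{\lambda^2(\tan\xi_n+\alpha_n)}\right].
\end{equation}
Here $|\beta_n|/\lambda^2\le C\bar\beta_n$. Using~\eqref{eq:mu}, we arrive at
\begin{equation}\label{eq:rec}
\boxed{\hat\xi_{n+1}:=\xi_{n+1}-\pi(j_n+\ell)=\mu+\sigma Z_n+R_n-\zeta_n.}
\end{equation}

From now on $\omega\to0$ and $\eps\to0$, at arbitrary relative speed. Put $\sigma_1=\min(\sigma,1)$. The logarithm in $\sigma^2$ gives $\sqrt\eps=o(\sigma_1)$, and hence
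\begin{equation}\label{eq:small}
\PP(\mathcal G_n)\to1,\qquad R_n,\ \bar\alpha_n,\ \bar\beta_n=o_\PP(\sigma_1),\qquad\bar\eta_n=O_\PP(\sigma+\sigma^2).
\end{equation}
In particular, $e^{\bar\eta_n}=O_\PP(1)$ if $\sigma$ is bounded, and $e^{\bar\eta_n}=O_\PP(1/\omega)$ always. The variable $\sigma Z$ modulo $\pi$ has density at most $C/\sigma_1$. So~\eqref{eq:rec0} implies, for every initial law, every $n\ge1$ and every fixed $\delta>0$,
\begin{equation}\label{eq:anti}
\PP\{\dist(\xi_n,\pi\ZZ)\le\delta\sigma_1\}\le C\delta+o(1).
\end{equation}

\section{Canards and their survival}\label{sec:canards}

The recursion~\eqref{eq:rec} supplies the entrance law of the repelling branch, and~\eqref{eq:factor} converts it into a departure time.

\subsection{Canard window}

In the barrier, let $\Phi^a<\Phi^r$ be the roots of $q_0+q_1\Phi+q_2\Phi^2$, and let $\phi^a,\phi^r$ be the corresponding attracting and repelling branches. Fix a compact interval $[\tin,\tend]$ on which $\Delta>0$, and a radius $r>0$ smaller than the distance between the branches on it. The \emph{departure time} in the $n$-th period is
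\[
T_n=\inf\{\tau\in[\tin,\tend]:\ \dist(\phi_{\tau+2\pi n}-\phi^r(\tau),2\pi\ZZ)\ge r\},\qquad\inf\varnothing=\infty.
\]
In the coordinate $y=(\Phi-\Phi^r)/(\Phi-\Phi^a)$, the tube of radius $r$ is the interval $-y_-<y<y_+$, where
\begin{equation}\label{eq:ypm}
y_\pm(\tau)=\frac{\cos(\phi^a/2)}{\cos(\phi^r/2)}\cdot\frac{\sin(r/2)}{\sin[(\phi^r-\phi^a\pm r)/2]}.
\end{equation}
Put $w(\tau)=\frac12e^{-\K(\tau)/\omega}$. By Proposition~\ref{prop:frame}(iii), $z/w(\tau)$ is a M\"obius function of $y$ that is $O(\omega)$-close to the identity. Hence the tube is
\begin{equation}\label{eq:tube}
-y_-(\tau)+O(\omega)<\frac{z_\tau}{w(\tau)}<y_+(\tau)+O(\omega).
\end{equation}

\subsection{Canard survival theorem}

Let $\tout$ converge to a point of $(\tin,\tend)$ as $\omega\to0$. We write $w=w(\tout)$, and we denote by $y_\pm$ and $\kappa$ the limits of $y_\pm(\tout)$ and $\sqrt{\Delta(\tout)}$. A stationary law means an invariant distribution of the Markov chain $\xi_n$ modulo $\pi$. One exists because the chain is Feller on a circle. The standard normal distribution function is denoted by $\mathsf G$.

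\begin{theorem}[Sharp survival law with globally active noise]\label{thm:canard}
Assume (H1) and (H2), and let $\omega\to0$, $D/\omega\to0$.
\begin{itemize}
\item[(a)] If $\sigma/w\to\infty$, then $\PP\{T_n>\tout\}\to0$ for every $n\ge1$, uniformly in the initial phase at time $\tau_2$.
\item[(b)] Suppose that
\[
\mu/w\to\bar\mu\in\mathbb R,\qquad\sigma/w\to\bar\sigma\in(0,\infty),\qquad(\lambda w)^{-2}\to\bar q\in[0,\infty).
\]
Let $(X_n)$ be the unique stationary Markov chain with
\begin{equation}\label{eq:chain}
X_{n+1}=\bar\mu+\bar\sigma Z_n-\frac{\bar q}{X_n},
\end{equation}
where $Z_n$ is standard normal and independent of the past. Then, under any stationary law and jointly for finitely many $n$,
\begin{equation}\label{eq:departure}
\boxed{\frac\kappa\omega\,(T_n-\tout)\ \Longrightarrow\ \log\frac{y_{\sgn X_n}}{|X_n|}.}
\end{equation}
In particular, if $\bar q=0$, different periods are asymptotically independent and
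\begin{equation}\label{eq:survival}
\boxed{\PP\{T_n>\tout\}\longrightarrow\mathsf G\Bigl(\frac{y_+-\bar\mu}{\bar\sigma}\Bigr)-\mathsf G\Bigl(\frac{-y_--\bar\mu}{\bar\sigma}\Bigr).}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) If the trajectory is in the tube at $\tout$, then $|w/z_{\tout}|\ge c$ by~\eqref{eq:tube}. We have $w|\beta_{\tout}|\le C\bar\beta_n=o_\PP(1)$. Outside an event of vanishing probability, \eqref{eq:factor} therefore forces
\[
|\tan\xi_n|\le\bar\alpha_n+Cwe^{2\bar\eta_n}.
\]
The right-hand side is $o_\PP(\sigma_1)$. For $\sigma\le1$ this follows from $w=o(\sigma)$. For $\sigma>1$ it holds because $w$ is exponentially small and $e^{\bar\eta_n}=O_\PP(1/\omega)$. Now~\eqref{eq:anti} proves the claim.

(b) Put $X_n^\omega=\tan\xi_n/w$. Here $\sigma\asymp w\to0$, so $R_n,\bar\alpha_n,\bar\beta_n=o_\PP(w)$ and $\bar\eta_n=o_\PP(1)$. By stationarity, \eqref{eq:anti} holds for every $n$, so $1/X_n^\omega=O_\PP(1)$. Equations~\eqref{eq:zeta} and~\eqref{eq:rec} become
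\[
X_{n+1}^\omega=\bar\mu+\bar\sigma Z_n-\frac{\bar q}{X_n^\omega}+o_\PP(1).
\]
Thus $X_n^\omega$ is tight, and every limit point of the sequence is a stationary chain~\eqref{eq:chain}. This chain has a strictly positive transition density, so all its invariant laws are equivalent to Lebesgue measure. Distinct ergodic laws would be mutually singular. Hence the invariant law is unique, and $(X_n^\omega)\Rightarrow(X_n)$.

Fix $t\in\mathbb R$ and let $\tau^*=\tout+\omega t/\kappa$. Since $\K'=\sqrt\Delta+O(\omega)$, we have $w(\tau^*)/w\to e^{-t}$. By~\eqref{eq:factor}, uniformly for $\tau\in[\tin,\tend]$,
\[
\frac{w(\tau)}{z_\tau}=o_\PP(1)+[1+o_\PP(1)]\,\frac{w(\tau)}{w\,[X_n^\omega+o_\PP(1)]}.
\]
The functions $w(\tau)y_\pm(\tau)$ are decreasing for small $\omega$, so the condition~\eqref{eq:tube} on $[\tin,\tau^*]$ is most restrictive at $\tau^*$. The law of $X_n$ has no atoms. It follows that $\{T_n>\tau^*\}$ differs from $\{-y_-<e^tX_n^\omega<y_+\}$ by an event of vanishing probability. This is~\eqref{eq:departure}. For $\bar q=0$ the $X_n$ are independent Gaussian variables, and $t=0$ gives~\eqref{eq:survival}.
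\end{proof}

The threshold is therefore $\sigma=w$, that is,
\begin{equation}\label{eq:Dcan}
\boxed{D_{\mathrm{can}}=\frac{\omega}{4\chi\log(1/\omega)}\,e^{-2\K(\tout)/\omega},\qquad\frac{\sigma^2}{w^2}=\frac{D}{D_{\mathrm{can}}}.}
\end{equation}
The sufficient scale in~\cite{fate}, which assumes an accurate entrance at $\tin$, is of order $e^{-2[\K(\tout)-\K(\tin)]/\omega}$. It exceeds $D_{\mathrm{can}}$ by a factor of order $(L/\omega)\,e^{2\K(\tin)/\omega}$. By part (a), a canard is lost between these two scales if noise acts at all times. The change of exponent was anticipated in~\cite{fate} within a Gaussian approximation. The factor $\omega/(4\chi L)$ shows that the decisive noise is collected in the well, before the repelling branch appears.

\begin{remark}[Role of the balance point]
We have $(\lambda w)^{-2}\sim e^{[2\K(\tout)-\K(\tau_3)]/\omega}$. Thus $\bar q=0$ for segments that end before the balance point, and $\bar q>0$ when $\tout$ is within $O(\omega)$ of it. In the second case, consecutive departure times are correlated through the tunneling factor $\lambda$. They do retain the exponentially small connection data, which answers the question raised in~\cite{fate}. No attracting or neutral cycle follows a longer segment, because $T_\lambda'(\xi)\le1$ is equivalent to $|\tan\xi|\ge1/\lambda$.
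\end{remark}

\section{Arnold tongues and their melting}\label{sec:tongues}

The same recursion determines the long-time behavior. We first compute the rotation number and then the time to the first failure of locking.

\subsection{Rotation number theorem}

The rotation number $\rho_D=\lim\xi_n/(\pi n)$ exists almost surely and is deterministic~\cite[Proposition~2]{fate}. Consider the Anderson operator on $\ell^2(\ZZ)$,
\[
(\mathcal H_\gamma u)_n=u_{n+1}+u_{n-1}-\gamma Z_nu_n,
\]
with independent standard normal $Z_n$. Its integrated density of states $\mathcal N_\gamma(E)$ is the limiting fraction of eigenvalues below $E$ for the restrictions to long intervals. It is continuous in $E$~\cite{cl} and depends weakly continuously on $\gamma\ge0$, so it is jointly continuous. The hopping term has norm $2$, which gives
\begin{equation}\label{eq:sandwich}
\mathsf G\Bigl(\frac{E-2}{\gamma}\Bigr)\le\mathcal N_\gamma(E)\le\mathsf G\Bigl(\frac{E+2}{\gamma}\Bigr).
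\end{equation}

\begin{theorem}[Uniform law for the noisy staircase]\label{thm:rho}
Assume (H1) and (H2). As $\omega\to0$ and $D/\omega\to0$, uniformly in the control parameters,
\begin{equation}\label{eq:rho}
\boxed{\rho_D=\sum_{j\ge1}\mathcal N_{\lambda\sigma}\Bigl(\lambda\bigl[\theta-\pi(j-\tfrac12)\bigr]\Bigr)+o(1).}
\end{equation}
If $\lambda\mu\to E$ and $\lambda\sigma\to\gamma<\infty$, this reduces to $\rho_D=\ell-1+\mathcal N_\gamma(E)+o(1)$. If $\lambda\sigma\to\infty$, it reduces to
\begin{equation}\label{eq:fourier}
\rho_D=\frac\theta\pi+\sum_{k\ge1}\frac{(-1)^k}{\pi k}\,e^{-2k^2\sigma^2}\sin2k\theta+o(1).
\end{equation}
\end{theorem}

\begin{proof}
The maximal and minimal displacements of the lifted random map $\xi_0\mapsto\xi_N$ are subadditive and superadditive, and they differ by at most $\pi$. Hence, for any initial law,
\begin{equation}\label{eq:finiteN}
\Bigl|\rho_D-\frac{\EE(\xi_N-\xi_0)}{\pi N}\Bigr|\le\frac1N.
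\end{equation}
By~\eqref{eq:rec0} and~\eqref{eq:R},
\begin{equation}\label{eq:mean}
\EE(\xi_{n+1}-\xi_n)=\theta+\EE(\xi_n'-\xi_n)+O(\sqrt\eps).
\end{equation}
By Proposition~\ref{prop:barrier}, $\xi_n'-\xi_n$ is bounded in $L^2$. It is thus enough to find its asymptotic law for each fixed $n$, and then to let $N\to\infty$. Put $s_*=\max(\sigma_1,|\mu|)$. After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $\lambda s_*\to\infty$.} The Gaussian density gives
\begin{equation}\label{eq:anti2}
\PP\{\dist(\mu+\sigma Z,\pi\ZZ)\le\delta s_*\}\le C\delta\qquad(0<\delta\le\tfrac12).
\end{equation}
Indeed, the density of $\mu+\sigma Z$ modulo $\pi$ is at most $C/\sigma_1$. If $\sigma<\min(1,|\mu|)$, then on the set in question it is at most $C\sigma^{-1}e^{-\mu^2/(8\sigma^2)}\le C/|\mu|$.

Start from $\xi_0=\mu+\sigma Z_{-1}$, with an independent normal variable $Z_{-1}$. Suppose that $\xi_n=\mu+\sigma Z_{n-1}+o_\PP(s_*)$ modulo $\pi$. Then~\eqref{eq:anti2} gives $(\tan\xi_n+\alpha_n)^{-1}=O_\PP(1/s_*)$. Also $e^{2\bar\eta_n}/(\lambda s_*)^2=o_\PP(1)$, because either $\sigma\le1$, or $s_*\ge1$ and $\lambda$ is exponentially large. Hence $\zeta_n=o_\PP(s_*)$, and~\eqref{eq:rec} gives the same property for $n+1$.

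By~\eqref{eq:anti2} again, the small errors do not change the integer part $j_n$, except with vanishing probability. Writing $\operatorname{frac}$ for the fractional part, we get
\[
\xi_n'-\xi_n=\frac\pi2-\pi\operatorname{frac}\frac{\mu+\sigma Z_{n-1}}{\pi}+o_\PP(1).
\]
Together with~\eqref{eq:finiteN} and~\eqref{eq:mean}, this yields
\begin{equation}\label{eq:floor}
\rho_D=\EE\Bigl\lfloor\frac{\theta+\sigma Z}{\pi}+\frac12\Bigr\rfloor+o(1).
\end{equation}
The Fourier series of the sawtooth function turns~\eqref{eq:floor} into~\eqref{eq:fourier}.

By~\eqref{eq:sandwich}, the sum in~\eqref{eq:rho} lies between the two numbers
\[
\EE\max\Bigl(0,\Bigl\lfloor\frac{\theta+\sigma Z\pm2/\lambda}{\pi}+\frac12\Bigr\rfloor\Bigr).
\]
They differ by at most $C/(\lambda s_*)\to0$, by~\eqref{eq:anti2}. The truncation at $0$ changes them by $o(1)$, since $\theta\asymp1/\omega$ and $\sigma^2=o(L)$. This proves~\eqref{eq:rho} in Case~1.

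\emph{Case 2: $\lambda\mu\to E$ and $\lambda\sigma\to\gamma$, both finite.} Start from $\xi_0=x_0/\lambda$ with $x_0\ne0$, and define
\[
x_{n+1}=E+\gamma Z_n-\frac1{x_n}.
\]
For $\gamma>0$, almost surely no $x_n$ vanishes. For $\gamma=0$, we choose $x_0$ with this property. By~\eqref{eq:small}, the variables $R_n,\bar\alpha_n,\bar\beta_n$ are $o_\PP(1/\lambda)$ and $\bar\eta_n=o_\PP(1)$. Induction in~\eqref{eq:rec} gives $\lambda\hat\xi_n=x_n+o_\PP(1)$, and so $\xi_n'-\xi_n=\frac\pi2\sgn x_n+o_\PP(1)$. Since $\theta=\pi\ell-\frac\pi2+o(1)$, equation~\eqref{eq:mean} becomes
\[
\EE(\xi_{n+1}-\xi_n)=\pi\bigl[\ell-1+\PP\{x_n>0\}\bigr]+o(1).
\]
The numbers $x_1,\dots,x_N$ are the pivots in the Gaussian elimination of $E-\mathcal H_\gamma$ restricted to $N$ sites, with the first diagonal entry shifted by $-1/x_0$. By Sylvester's law of inertia, the number of positive pivots differs by at most one from the number of eigenvalues below $E$. Thus $N^{-1}\sum_{n<N}\PP\{x_n>0\}\to\mathcal N_\gamma(E)$, and $\rho_D=\ell-1+\mathcal N_\gamma(E)+o(1)$.

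Finally, \eqref{eq:sandwich} shows that the terms of~\eqref{eq:rho} with $j\ne\ell$ sum to $\ell-1+o(1)$. The term $j=\ell$ tends to $\mathcal N_\gamma(E)$ by continuity.
\end{proof}

Theorem~\ref{thm:rho} contains two transitions, at $\lambda\sigma\asymp1$ and at $\sigma\asymp1$. The corresponding intensities are
\begin{equation}\label{eq:Dmelt}
\boxed{D_{\mathrm{band}}=\frac{\omega}{4\chi\log(1/\omega)}\,e^{-\K(\tau_3)/\omega},\qquad D_{\mathrm{melt}}=\frac{\omega}{\chi\log(1/\omega)}.}
\end{equation}
For $D\ll D_{\mathrm{band}}$, each step of the staircase has the noiseless profile $\mathcal N_0(E)=1-\pi^{-1}\arccos(E/2)$, $|E|\le2$. For $D_{\mathrm{band}}\ll D\ll D_{\mathrm{melt}}$, it has the Gaussian profile $\mathsf G(\mu/\sigma)$, and the plateaus remain. For $D_{\mathrm{melt}}\ll D\ll\omega$, no plateau is left and $\rho_D=S/(\pi\omega)+o(1)$. Note that $D_{\mathrm{band}}$ equals $D_{\mathrm{can}}$ at the balance point. The band profile and the balanced canard are destroyed by the same noise.

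\subsection{Lifetimes of locking and of canard cycles}

Suppose that $\lambda|\mu|\to\infty$. The parameters then lie inside a tongue, and there is an attracting cycle $\phi_s$. We start the noisy trajectory on $\phi_s$ at time $\tau_2$ and read its lifted phase once per period. The first slip and the first failure of the canard occur at
\begin{gather*}
N_{\mathrm{slip}}=\min\{n\ge0:\ |\phi_{\tau_3+2\pi n}-\phi_s(\tau_3+2\pi n)|\ge\pi\},\\
N_{\mathrm{can}}=\min\bigl(N_{\mathrm{slip}},\ \min\{n\ge0:\ T_n\le\tout\}\bigr).
\end{gather*}

\begin{theorem}[Sharp lifetime exponents]\label{thm:life}
Assume (H1) and (H2), and let $\omega\to0$ with $\lambda|\mu|\to\infty$ and $|\mu|/\sigma\to\infty$.
\begin{itemize}
\item[(a)] In probability,
\begin{equation}\label{eq:slip}
\boxed{\log N_{\mathrm{slip}}\sim\frac{\mu^2}{2\sigma^2}=\frac1D\cdot\frac{\omega\,\mu^2}{2\chi\log(1/\omega)}.}
\end{equation}
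\item[(b)] If also $\mu/w\to\bar\mu\in(-y_-,y_+)\setminus\{0\}$, then, in probability,
\begin{equation}\label{eq:canlife}
\boxed{\log N_{\mathrm{can}}\sim\frac{D_{\mathrm{can}}}{2D}\,\min\bigl(|\bar\mu|,\ y_{\sgn\bar\mu}-|\bar\mu|\bigr)^2.}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses imply $\sigma\to0$ and $\eps\to0$. We take $\mu>0$, since the other case follows by reversing the signs in~\eqref{eq:rec}. Let $\varrho=\mu$ in (a) and $\varrho=\min(\mu,\,wy_+-\mu)$ in (b). In both cases $\varrho\le\pi/2$, $\lambda\varrho\to\infty$ and $\Xi=\varrho^2/(2\sigma^2)\to\infty$. Writing $N$ for the lifetime in question, we must show that $\log N/\Xi\to1$.

Fix a small $\delta>0$. Call the $n$-th period \emph{regular} if $\mathcal G_n$ holds and
\[
|R_n|,\ \bar\alpha_n,\ \bar\beta_n\le\delta^2\varrho,\qquad\bar\eta_n\le C_1\varrho.
\]
We have $\varrho^2/\eps=2\chi L\,\Xi\gg\Xi$. By~\eqref{eq:R}, \eqref{eq:ab} and~\eqref{eq:eta}, for a large constant $C_1$ and small $\omega$, each period is irregular with conditional probability at most $e^{-3\Xi}$.

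Call $\xi_n$ \emph{clear} if $\dist(\xi_n,\pi\ZZ)\ge\delta\varrho$. If $\xi_n$ is clear and the period is regular, then~\eqref{eq:zeta} and~\eqref{eq:rec} give
\begin{equation}\label{eq:step}
j_n=\Bigl\lfloor\frac{\xi_n}\pi\Bigr\rfloor,\qquad|\zeta_n|\le C\delta^2\varrho+\frac{C}{\lambda^2\delta\varrho}\le\frac{\delta\varrho}2,\qquad|\hat\xi_{n+1}-\mu-\sigma Z_n|\le\delta\varrho.
\end{equation}
By Proposition~\ref{prop:frame}(iv), the phase at $\tau_3+2\pi n$ is then $2\pi j_n+\text{const}+o(1)$. Without noise, \eqref{eq:step} shows that the attracting cycle has $|\xi_0-\mu|\le\delta\varrho$ and rotation number $\ell$. In case (b), $\varrho\asymp w$, and~\eqref{eq:factor} and~\eqref{eq:tube} give two further facts about a regular period. The trajectory stays in the tube up to $\tout$ if $0<\hat\xi_n\le wy_+-\delta\varrho$. It has left the tube by $\tout$ if $wy_++\delta\varrho\le\hat\xi_n\le Cw$.

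\emph{Lower bound.} As long as all periods are regular and $\sigma|Z_n|\le(1-2\delta)\varrho$, induction in~\eqref{eq:step} gives $|\hat\xi_n-\mu|\le(1-\delta)\varrho$. So each $\xi_n$ is clear, $j_{n+1}=j_n+\ell$, and no failure occurs. A union bound yields
\[
\PP\{N<n\}\le n\bigl[2e^{-(1-2\delta)^2\Xi}+e^{-3\Xi}\bigr].
\]

\emph{Upper bound.} We show that failure can be forced within three periods from any state. Given $\xi_n'$, there is an interval of length $\delta\varrho$ inside $[-5\delta\varrho,5\delta\varrho]$ such that, when $\sigma Z_n$ lies in it,
\[
\dist(\xi_n'+\theta+\sigma Z_n,\pi\ZZ)\ge2\delta\varrho.
\]
We require this, and we require the periods $n$, $n+1$, $n+2$ to be regular. Then $\xi_{n+1}$ is clear.

If $\varrho=\mu$, we also require $-\sigma Z_{n+1}\in[(1+2\delta)\varrho,(1+3\delta)\varrho]$. By~\eqref{eq:step}, $\hat\xi_{n+2}\in[-4\delta\varrho,-\delta\varrho]$. Thus $\xi_{n+2}$ is clear and $j_{n+2}=j_{n+1}+\ell-1$, so one of these two readings records a slip. If $\varrho<\mu$, we require instead that $\sigma Z_{n+1}$ lies in the same interval. Then $\hat\xi_{n+2}\ge wy_++\delta\varrho$, and the trajectory leaves the tube.

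Since $\delta\varrho/\sigma\to\infty$, these requirements have conditional probability at least
\[
e^{-25\delta^2\Xi}\,e^{-(1+3\delta)^2\Xi}-3e^{-3\Xi}\ge e^{-(1+C\delta)\Xi}.
\]
Hence $\PP\{N\ge3n\}\le\exp[-ne^{-(1+C\delta)\Xi}]$. As $\delta$ is arbitrary, the two bounds give $\log N/\Xi\to1$.
\end{proof}

Part (b) completes Theorem~\ref{thm:canard} below the threshold: for $D\ll D_{\mathrm{can}}$, the canard cycle survives for an exponentially large number of periods. It replaces the conditional many-period criterion of~\cite{fate} by an explicit one that is necessary and sufficient at the level of the exponent. Part (a) gives the effective activation energy $\omega\mu^2/(2\chi L)$ for phase slips. Even at the center of a tongue, where $|\mu|=\pi/2$, it is smaller than the scale $\omega$ of a fluctuation confined to the fold layer. A slip is produced more cheaply by a weak push spread over all distances from the fold between $\omega^{2/3}$ and $1$.

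\section{Discussion}

We have reduced the noisy dynamics over one period to a stretch by $\lambda^2$, a rotation by $\theta$, and a Gaussian shift of size $\sigma$. Comparing $\sigma$ with the canard window, with the band width $1/\lambda$, and with the spacing $\pi$ of the bands gives the three thresholds~\eqref{eq:Dcan} and~\eqref{eq:Dmelt}. All of them carry the prefactor $\omega/\log(1/\omega)$, and their constants depend on the noise only through its strength at the two folds.

For the overdamped Josephson junction, equation~\eqref{eq:fourier} describes the Shapiro steps at low frequency. The $k$-th harmonic of the staircase is damped by the factor $\omega^{2k^2\chi D/\omega}$. For the $\theta$-neuron, equation~\eqref{eq:floor} gives the mean number of spikes per cycle. These laws involve no exponentially small parameter, so they should be easier to observe than the canards themselves. Convergence can be slow, however, since our bound on the relative size of the neglected noise is of order $[\log(1/\omega)]^{-1/2}$.

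Several cases remain open. If the noise vanishes at both folds, the logarithm disappears and the barrier can no longer be neglected. With more than two folds, Propositions~\ref{prop:well} and~\ref{prop:barrier} should still apply to each well and barrier, but resonances between wells would lead to a Jacobi operator with several sites per period. Degenerate turning points, as in the G2 model of~\cite{fate}, need a different local analysis. Finally, we expect the logarithmic variance to persist for drifts outside the M\"obius class, since it comes from the normal form of a fold. Our proof does not cover them, because the factorization~\eqref{eq:factor} relies on the linear lift.

\end{document}
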